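# Mesoprimary decomposition over rings: a universal formula, a classification, and the limits of existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Miller proved that every binomial ideal over a field has a mesoprimary decomposition. We strengthen this in three ways.

1. For unit coefficients, a single finite formula, computable from the exponents alone, gives a mesoprimary decomposition over every commutative ring. We bound its nilpotency indices.
2. Over a field, a rank condition describes exactly which sets of cogenerators occur in mesoprimary decompositions, and which primes are associated.
3. For arbitrary coefficients, we determine the Noetherian rings over which such decompositions exist, in a necessarily weakened form. They exist over $\mathbb Z$ and $\mathbb F_p[t]$, but not over $\mathbb C[t]$.

## 1. Introduction

Rings are commutative, and $S=A[x_1,\dots,x_n]$ with $n\ge1$. A *term* is an element $cx^u$ with $c\in A$. A *binomial* is a sum of two terms. For $\sigma\subseteq\{1,\dots,n\}$ with complement $\tau$, put
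$$B=A[x_i^{\pm1}:i\in\sigma],\qquad S_\sigma=B[x_i:i\in\tau],\qquad \mathfrak m=\langle x_i:i\in\tau\rangle .$$

A proper binomial ideal $J$ is *$\sigma$-mesoprimary* if:

- modulo $J$, the variables indexed by $\sigma$ are nonzerodivisors and the others are nilpotent;
- all monomials that are nonzero in $S_\sigma/JS_\sigma$ have the same annihilator $L$ in $B$.

Its *mesoprime* is the preimage of $L+\mathfrak m$ in $S$. Its *cogenerators* are the monomials that are nonzero in $S_\sigma/JS_\sigma$ and are killed there by $\mathfrak m$.

A finite intersection $I=\bigcap J$ of such ideals is a *mesoprimary decomposition* if every cogenerator of every $J$ has the same annihilator in $B$ modulo $IS_\sigma$ as modulo $JS_\sigma$. Over a field these are Definitions 10.4 and 13.1 of [KM]; see [MO, §3] for this algebraic form. The algebra of a finitely generated commutative monoid is a quotient of $S$ by differences of monomials, so working in $S$ loses no generality.

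### Previous results

Eisenbud and Sturmfels [ES] proved that binomial primary decompositions exist over algebraically closed fields. Dickenstein, Matusevich and Miller [DMM] made them combinatorial in characteristic zero.

The main theorem of Kahle and Miller [KM, Theorems 13.2 and 13.3] holds over any field. It says that a binomial ideal is the intersection of the coprincipal components cogenerated by its essential witnesses, and that this is a mesoprimary decomposition. Essential witnesses are defined through polynomials annihilated by $\mathfrak m$. They depend on the coefficients, and their finiteness is proved by a Noetherian argument that gives no bound. For cellular ideals, Kahle and Miller also determine the associated primes and remove some redundant components [KM, Theorems 15.11 and 16.9]. They ask about further redundancy [KM, Question 16.12].

Later work, all over fields, treats irreducible decomposition [KMO], modules [O2] and positive gradings [MO]. O'Neill [O1] proved that a monoid *congruence* has a set of prime congruences that suffices for a mesoprimary decomposition and occurs in every one. His thesis [O3] also studies redundancy for ideals, with uniqueness under a hypothesis on the associated monoid primes. The survey [MOj, §5] records that no algorithm for mesoprimary decomposition was available.

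### New results

Fix $u_1,v_1,\dots,u_r,v_r,h_1,\dots,h_{r'}\in\mathbb N^n$ of total degree at most $d$, where $d\geq 1$. For a ring $A$ and $\lambda\in(A^\times)^r$, put
$$I(\lambda)=\langle x^{u_j}-\lambda_jx^{v_j},\ x^{h_l}\rangle\subseteq S,\qquad \beta=2(d^2/2+d)^{2^n}.$$
Every binomial ideal over a field has this form.

**Theorem A.** From the exponents one can compute finitely many ideals $U_k\subseteq\mathbb Z[t_1^{\pm1},\dots,t_r^{\pm1}][x]$, generated by monomials and binomials $x^u-t^\alpha x^v$, with the following properties. Write $U_k(\lambda)\subseteq S$ for the ideal obtained by substituting $t=\lambda$ in the generators.

1. For every ring $A$ and every $\lambda\in(A^\times)^r$,
$$I(\lambda)=\bigcap_k U_k(\lambda).$$
After unit ideals are deleted, this is a mesoprimary decomposition.
2. Each $U_k$ contains all monomials of degree at least $n\beta$ in its nilpotent variables. Doubly exponential growth in $n$ is unavoidable for mesoprimary decompositions, even over a field.
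3. Over a field, the proper ideals $U_k(\lambda)$ are coprincipal components in the sense of [KM], and those cogenerated by essential witnesses already intersect to $I(\lambda)$.

Part 3 recovers the Kahle–Miller theorem using a subset of its components, which can be a proper subset. Part 1 needs no case distinctions on $\lambda$, unlike parametric primary decomposition [IY].

**Theorem B**, stated precisely in §4, concerns an arbitrary binomial ideal over an arbitrary field. It attaches an explicit matrix to each prime. Linear dependences among the columns determine the associated primes and all sets of cogenerators of mesoprimary decompositions. We deduce that O'Neill's uniqueness theorem for congruences fails for ideals.

Coefficients that are not units behave like extra variables, so terms must take the place of monomials. A proper binomial ideal is *cellular* if every term is nilpotent or a nonzerodivisor modulo it. In §5 we define *weak mesoprimary decompositions*. They keep the condition at cogenerators, but the mesoprimes within a component need only agree up to radical. This weakening is forced already over $\mathbb Z$.

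**Theorem C.** For a Noetherian ring $A$, the following are equivalent.

- (a) For every maximal ideal $\mathfrak q$, either $A_\mathfrak q$ is a field, or $\mathfrak qA_\mathfrak q$ is principal and $A/\mathfrak q$ has positive characteristic.
- (b) For all $n$, every binomial ideal of $S$ has a weak mesoprimary decomposition.
- (c) For all $n$, every binomial ideal of $S$ is a finite intersection of cellular binomial ideals without embedded primes.

Condition (a) holds for rings of integers, $\mathbb Z/N$, $\mathbb Z_p$ and $\mathbb F_p[t]$.

**Corollary D.** For every binomial ideal $I\subseteq\mathbb Z[x]$ there is a number field, with ring of integers $\mathcal O$, such that $I\mathcal O[x]$ is a finite intersection of primary binomial ideals.

We use the bounded classes of [DMM], the coprincipal components of [KM], the socle test of [KMO, Lemma 5.6], and the Frobenius power idea of [ES, §7]. The Kahle–Miller theorem itself is not used.

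## 2. A labelled graph

Fix the exponents and $\sigma$. Write $u=(u',u'')\in\mathbb N^\tau\times\mathbb N^\sigma$, and let $e_i$ denote unit vectors. Put $G=\mathbb Z^r\times\mathbb Z^\sigma$ and $g_j=(e_j,v_j''-u_j'')\in G$.

Form a graph on $\mathbb N^\tau$ with an edge from $c+u_j'$ to $c+v_j'$, labelled $g_j$, for every $j$ and every $c\in\mathbb N^\tau$. Loops and multiple edges are allowed. The label of a walk is the sum of its edge labels, with a minus sign for edges traversed backwards.

A vertex is *dead* if it lies in some $h_l'+\mathbb N^\tau$. Connected components are called *classes*. A class is *bounded* if it is finite and has no dead vertex. The labels of the closed walks in a class $C$ form a subgroup $K_C\subseteq G$.

For $b\in\mathbb N^\tau$, write $C+b$ for the class containing the translate of $C$ by $b$. Write $D\le C$ if $C=D+b$ for some $b$. Let $\prec$ be the graded lexicographic order on $\mathbb N^\tau$. The *top* $m(C)$ of a bounded class is its $\prec$-largest vertex. None of these objects depends on $A$ or $\lambda$.

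We use three facts.

- **(F1)** If $D\le C$, then $K_D\subseteq K_C$. If moreover $C$ is bounded, so is $D$.
- **(F2)** A class is infinite if and only if it contains vertices $a$ and $a+b$ with $0\ne b\in\mathbb N^\tau$. In particular, $C+b\not\le C$ when $C$ is bounded and $b\neq0$.
- **(F3)** If $C$ is bounded, $D\le C$ and $D\ne C$, then $m(D)\prec m(C)$.

These follow by translating walks, together with Dickson's lemma for (F2).

For the next lemma, let $B$ be any ring with a homomorphism $G\to B^\times$, $g\mapsto[g]$. Put $L_C=\langle[g]-1:g\in K_C\rangle\subseteq B$.

**Lemma 1.** The ideal $\langle x^{u_j'}-[g_j]x^{v_j'},x^{h_l'}\rangle$ of $B[x_i:i\in\tau]$ is the direct sum of its parts supported on the classes. The quotient is accordingly $R=\bigoplus_C R_C$, with $x^bR_C\subseteq R_{C+b}$.

- If $C$ has a dead vertex, then $R_C=0$.
- Otherwise $R_C=Bx^a\cong B/L_C$ for every $a\in C$.
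- If $C$ is not bounded, then $R_C$ is killed by an element of $1+\mathfrak m$.

*Proof.* The ideal is spanned over $B$ by the dead monomials and one binomial for each edge. This gives the direct sum. A walk from $b$ to $a$ with label $g$ gives $x^b=[g]x^a$ in $R$. So $x^a$ generates $R_C$, is killed by $L_C$, and vanishes if $C$ has a dead vertex.

If $C$ has no dead vertex, send $x^b$ to $[g]\in B/L_C$. This is independent of the walk and kills the edge binomials. It is therefore inverse to $B/L_C\to R_C$.

If $C$ is infinite, (F2) gives a relation $(1-[g]x^b)x^a=0$ with $a\in C$ and $b\ne0$. ∎

Return to $B=A[x_i^{\pm1}:i\in\sigma]$, with $[(\alpha,\gamma)]=\lambda^\alpha x^\gamma$, and let $I=I(\lambda)$. The ring of Lemma 1 is then $R_\sigma=S_\sigma/IS_\sigma$. For a bounded class $C$, let $W_C\subseteq S$ be the preimage of
$$IS_\sigma+L_CS_\sigma+\langle x^a: a\in\mathbb N^\tau\text{ lies in a class }D\not\le C\rangle. \tag{1}$$
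Over a field, and when $L_C\ne B$, this is the coprincipal component cogenerated by $x^{m(C)}$ [KM, Definition 12.14]. Lemma 1 and (F1) give
$$S_\sigma/W_CS_\sigma=\bigoplus_{D\le C}R_D/L_CR_D=\bigoplus_{D\le C}(B/L_C)\,x^{m(D)}. \tag{2}$$

Let $U_C$ be the ideal $W_C$ in the universal case $A=\Lambda:=\mathbb Z[t^{\pm1}]$, $\lambda=t$.

**Lemma 2.** The ideal $U_C$ is generated by monomials and binomials $x^u-t^\alpha x^v$. For all $A$ and $\lambda$, we have $W_C=U_C(\lambda)$.

*Proof.* In the universal case $B/L_C=\mathbb Z[G/K_C]$. So the module $Q$ in (2) has a $\mathbb Z$-basis $X$ consisting of one copy of $G/K_C$ for each $D\le C$. The monomials $t^\alpha$ permute $X$. The map $\Lambda[x]\to Q$ sends each $t^\alpha x^u$ to an element of $X$ or to zero. Hence its kernel $U_C$ has generators of the stated form.

Its image is spanned by a subset of $X$ stable under all $t^\alpha$. The complementary subset is also stable, so the image is a direct summand of $Q$ as a $\Lambda$-module. Therefore
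$$S/U_C(\lambda)=A\otimes_\Lambda(\Lambda[x]/U_C)\longrightarrow A\otimes_\Lambda Q$$
is injective. The target is $S_\sigma/W_CS_\sigma$, because the universal generators in (1) specialize to those for $(A,\lambda)$. ∎

**Lemma 3.** If $L_C=B$, then $W_C=S$. Otherwise $W_C$ is $\sigma$-mesoprimary. Its cogenerators are the $x^u$ with $u'\in C$, and they have annihilator $L_C$ in $B$ modulo both $IS_\sigma$ and $W_CS_\sigma$.

*Proof.* The first claim follows from (2). The ideal $W_C$ is binomial by Lemma 2, and $S/W_C$ embeds in (2). There the variables indexed by $\sigma$ are units, $\mathfrak m$ is nilpotent by (F3), and each nonzero monomial has annihilator $L_C$.

By (F2), a class $D\le C$ satisfies $D+e_i\not\le C$ for all $i\in\tau$ exactly when $D=C$. This identifies the cogenerators. Their annihilator modulo $IS_\sigma$ is given by Lemma 1. ∎

## 3. Corners and the proof of Theorem A

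**Definition.** A bounded class $C$ is a *corner* if, for every $i\in\tau$, at least one of the following holds:

- (i) $C+e_i$ is not bounded;
- (ii) $K_{C+e_i}\ne K_C$;
- (iii) $C+e_i=C'+e_i$ for a bounded class $C'$ with $m(C')\succ m(C)$.

The *support* of $f=\sum f_C\in R_\sigma$ is the set of classes with $f_C\neq0$.

**Lemma 4.** Let $0\ne f\in R_\sigma$ satisfy $\mathfrak mf=0$. Then some $\le$-minimal class in the support of $f$ is a corner $C$, and $f$ is nonzero in $S_\sigma/W_CS_\sigma$.

*Proof.* If no class in the support were bounded, Lemma 1 would give an element of $1+\mathfrak m$ killing $f$. But such elements fix $f$. So we can choose the bounded class $C$ in the support whose top is smallest. It is $\le$-minimal in the support by (F1) and (F3).

Suppose (i)–(iii) all fail for some $i$. Any class $C'$ with $C'+e_i=C+e_i$ is bounded by (F1). Since (iii) fails, $C$ is the only such class in the support. Thus $(x_if)_{C+e_i}=x_if_C$. Since (i) and (ii) fail, multiplication by $x_i$ is an isomorphism $R_C\to R_{C+e_i}$. Hence $x_if\ne0$, a contradiction.

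So $C$ is a corner. The summand $R_C$ survives unchanged in (2), which proves the last claim. ∎

We use Dubé's theorem [D]. An ideal in $N$ variables over a field, generated in degrees at most $d$, has for every monomial order a Gröbner basis of degree at most $2(d^2/2+d)^{2^{N-1}}$.

For a character $\chi:G\to\mathbb C^\times$, let $I_\chi$ be the ideal of Lemma 1 with $B=\mathbb C$ and $[g]=\chi(g)$. These ideals detect changes in $K_C$: if $K_C\neq K_{C+e_i}$, some $\chi$ is trivial on the first group but not on the second.

**Lemma 5.**

1. If $C$ is a corner, every coordinate of $m(C)$ is at most $\beta-1$.
2. If $f\in R_\sigma$ and $\mathfrak mf=0$, every class in the support of $f$ has a vertex of degree less than $n\beta$.

*Proof.* (1) Put
$$\Delta_\chi=\{m(D):D\text{ bounded},\ \chi(K_D)=1\}.$$
Following Lazard's method [L], let $H$ be generated by the homogenizations of the given generators of $I_\chi$, using a new variable $x_0$. Order monomials first by total degree. In equal degree, let $x_0^jx^a$ be larger than $x_0^kx^b$ when $a\prec b$. We claim that
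$$a\notin\Delta_\chi\iff x_0^jx^a\in\operatorname{in}(H)\text{ for some }j. \tag{3}$$

If $a\notin\Delta_\chi$, Lemma 1 shows that $I_\chi$ contains either $x^a$ or a binomial $x^a-cx^b$ with $b\succ a$. For an infinite class, this uses that only finitely many vertices precede $a$. Homogenizing this element and multiplying by a power of $x_0$ gives an element of $H$ with the required leading monomial.

Conversely, dehomogenizing a homogeneous element of $H$ with leading monomial $x_0^jx^a$ gives an element of $I_\chi$ whose $\prec$-smallest exponent is $a$. If $a=m(D)\in\Delta_\chi$, its part supported on $D$ is a nonzero multiple of $x^a$. Then $x^a\in I_\chi$, contradicting Lemma 1. This proves (3).

By Dubé's theorem, the complement of $\Delta_\chi$ is therefore a union of sets $b+\mathbb N^\tau$ with $|b|\le\beta$.

Now let $C$ be a corner and $i\in\tau$. If (ii) holds, take $\chi$ trivial on $K_C$ but not on $K_{C+e_i}$. Otherwise take $\chi=1$. In either case $m(C)\in\Delta_\chi$ and $m(C)+e_i\notin\Delta_\chi$. So some $b$ with $|b|\le\beta$ lies coordinatewise below $m(C)+e_i$ but not below $m(C)$. This forces $m(C)_i+1=b_i\le\beta$.

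(2) Let $b(D)$ be the $\prec$-smallest vertex of a class $D$. Choose $C$ in the support with $b(C)$ largest, and fix $i\in\tau$. Since $x_if=0$, one of the following holds: $C+e_i$ has a dead vertex; $K_{C+e_i}\ne K_C$; or another class $C'$ in the support has $C'+e_i=C+e_i$.

Choose $\chi$ as in part (1). Lemma 1 gives
$$x^{b(C)}\notin\operatorname{in}_\prec(I_\chi),\qquad x^{b(C)+e_i}\in\operatorname{in}_\prec(I_\chi).$$
As before, $b(C)_i\le\beta-1$. Thus $|b(D)|\le|b(C)|<n\beta$ for every $D$ in the support. ∎

**Proof of Theorem A.** Take the ideals $U_C$ for all $\sigma$ and all corners $C$. There are finitely many by Lemma 5.

*The decomposition.* Each $W_C$ contains $I$. Let $f\in S\setminus I$, and choose $\sigma$ maximal such that $f\ne0$ in $R_\sigma$. For each $i\in\tau$, a power of $x_i$ kills $f$ in $R_\sigma$. Hence some multiple $x^af$ is nonzero and killed by $\mathfrak m$. Lemma 4 gives a corner $C$ with $f\notin W_C$. Lemmas 2 and 3 now prove part 1.

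Over a field, a monomial that is minimal under divisibility in an element of $R_\sigma$ killed by $\mathfrak m$ is an essential witness [KM, Definition 12.1]. The corner supplied by Lemma 4 has this property. This proves part 3.

*Computability.* The graph is locally finite. Explore a class until it is exhausted, or a dead vertex appears, or two coordinatewise comparable vertices appear. By (F2), this terminates and decides boundedness. For bounded $C$, a cycle basis gives generators of $K_C$. So (i)–(iii) are decidable, and Lemma 5 leaves finitely many candidates.

Each $U_C$ is then obtained from (1) by Gröbner elimination. This may be done over $\mathbb Q$. Indeed, elimination returns monomials and differences of monomials, and an ideal with such generators has a $\mathbb Z$-free quotient.

*The bounds.* By (F3) and Lemma 5, every vertex of every class $D\le C$ has degree less than $n\beta$. This is the upper bound in part 2.

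For the lower bound, let $e=2^{2^k}$. Mayr and Meyer [MM, Lemmas 6 and 8] give a commutative monoid presentation with $O(k)$ generators, relations of bounded degree, and four generators $y_1,\dots,y_4$ with the following property. The only monomials congruent to $y_1y_3$ that involve $y_1$ or $y_2$ are $y_1y_3$ and $y_2y_3y_4^e$, and these two are congruent.

Let $I$ be generated by the relations and $y_1y_3$. Then $y_2y_3y_4^e\in I$. If $y_2y_3y_4^{e-1}$ were in $I$, it would be congruent to some $y_1y_3x^u$. Then $y_1y_3$ would be congruent to $y_1y_3y_4x^u$, which is impossible.

So every mesoprimary decomposition has a component $J$ omitting $y_2y_3y_4^{e-1}$. Modulo $J$, the variable $y_4$ is a zerodivisor, hence nilpotent, and $y_4^{e-1}\ne0$. ∎

**Example.** Let $I=\langle x^2-\lambda_1xy,\ xy-\lambda_2y^2\rangle$, with $x\succ y$. There is one corner for $\sigma=\{x,y\}$. For $\sigma=\varnothing$ the corners are $\{y\}$ and $\{x^2,xy,y^2\}$. There are no others. Thus, over every ring,
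$$I=\langle x-\lambda_1y,\ \lambda_1-\lambda_2\rangle\cap\langle x,y^2\rangle\cap(I+\langle x,y\rangle^3).$$
The universal list can be redundant, as it is here. Over a field with $\lambda_1=\lambda_2$, part 3 removes the last ideal and leaves an irredundant decomposition. The Kahle–Miller decomposition also contains $\langle x^2,y\rangle$.

## 4. All mesoprimary decompositions over a field

Let $A$ be a field. Every prime $P$ of $S$ is the preimage of $\mathfrak p+\mathfrak m$ for a unique $\sigma$ and a unique prime $\mathfrak p\subset B$. Let $E_\mathfrak p$ be the set of bounded classes $D$ such that $\mathfrak p$ is minimal over $L_D$. For $D\in E_\mathfrak p$ and bounded $C$, write
$$D\le_\mathfrak p C\quad\text{if}\quad D\le C\ \text{ and }\ (L_D)_\mathfrak p=(L_C)_\mathfrak p.$$
In that case $C\in E_\mathfrak p$.

Define a matrix $M_\mathfrak p$ over the residue field $\kappa(\mathfrak p)$, with columns indexed by $E_\mathfrak p$ and rows by $\tau\times E_\mathfrak p$. When $D\le_\mathfrak p D+e_i$, put $[g]$ in column $D$ and row $(i,D+e_i)$, where $g$ labels a walk from $m(D)+e_i$ to $m(D+e_i)$. All other entries are zero. Kernels are taken among finitely supported vectors.

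Below, classes for different $\sigma$ are regarded as distinct. The class of a cogenerator $x^u$ of a $\sigma$-mesoprimary ideal means the class of $u'$.

**Theorem B.** Let $I$ be any binomial ideal over a field.

1. The socle of $(S/I)_P$ is isomorphic to $\ker M_\mathfrak p$. In particular, $P$ is associated to $I$ if and only if the columns of $M_\mathfrak p$ are dependent.
2. For a finite set $\mathcal C$ of bounded classes with $L_C\ne B$, the following are equivalent:
   - (a) $\mathcal C$ is the set of classes of the cogenerators in some mesoprimary decomposition of $I$.
   - (b) $I=\bigcap_{C\in\mathcal C}W_C$.
   - (c) For all $\sigma$ and $\mathfrak p$, deleting from $M_\mathfrak p$ the columns $D$ with $D\le_\mathfrak p C$ for some $C\in\mathcal C$ leaves independent columns.
3. A bounded class $C$ belongs to every such $\mathcal C$ if and only if
$$L_C\ne\bigcap_{i:\ C+e_i\text{ bounded}}L_{C+e_i},$$
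where the empty intersection is $B$.

Only classes having a vertex of degree less than $n\beta$ occur in column dependences. So these are finitely many conditions on finite matrices.

The condition in part 3 extends the notion of non-suspicious testimony [KM, Definition 16.3] beyond cellular ideals.

*Proof.* A proper binomial ideal in a Laurent polynomial ring over a field is generated by a regular sequence of elements $x^g-c$ with $c\neq 0$ [ES, Theorem 2.1]. So each nonzero $B/L_D$ is Gorenstein and has no embedded primes. The socle of $(B/L_D)_\mathfrak p$ is therefore one-dimensional for $D\in E_\mathfrak p$, and zero for other bounded $D$.

For $D\in E_\mathfrak p$, choose a socle generator $s_D$ depending only on $(L_D)_\mathfrak p$. It lies in every ideal of $B_\mathfrak p$ strictly containing $(L_D)_\mathfrak p$.

(1) By Lemma 1, unbounded classes vanish on localizing at $P$. Thus $(S/I)_P$ is the localization of
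$$\bigoplus_{D\text{ bounded}}(B/L_D)_\mathfrak p\,x^{m(D)}$$
at the maximal ideal $\mathfrak p+\mathfrak m$ of $B_\mathfrak p[x_i:i\in\tau]$. This last localization does not change the submodule killed by that maximal ideal.

The submodule killed by $\mathfrak p$ has the $\kappa(\mathfrak p)$-basis $\varepsilon_D=s_Dx^{m(D)}$, for $D\in E_\mathfrak p$. If $D\le_\mathfrak p D+e_i$, then $x_i\varepsilon_D=[g]\varepsilon_{D+e_i}$. Otherwise $x_i\varepsilon_D=0$. This proves part 1.

After clearing denominators, a socle element comes from an element of $R_\sigma$ killed by $\mathfrak m$. Lemma 5(2) then gives the final assertion of the theorem.

(2) Lemma 3 gives (b)$\Rightarrow$(a).

For the converse, let $J$ be a $\sigma$-mesoprimary component of a mesoprimary decomposition, with common annihilator $L$. Let $\mathcal C_J$ be the finite set of classes of its cogenerators. These classes are bounded by Lemma 1, since $1+\mathfrak m$ consists of units modulo $JS_\sigma$. They satisfy $L_C=L$ by the definition of a mesoprimary decomposition. By (2),
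$$\bigcap_{C\in\mathcal C_J}W_CR_\sigma=LR_\sigma+\sum_{D\text{ below no member of }\mathcal C_J}R_D.$$
Every monomial outside $JS_\sigma$ divides a cogenerator, so the right side lies in $JR_\sigma$. Hence $\bigcap_{C\in\mathcal C_J}W_C\subseteq J$. Intersecting over all $J$ gives (b).

Next, a nonzero $S$-module has an associated prime. So (b) holds exactly when, for every $P$, the socle of $(S/I)_P$ injects into $\bigoplus_{C\in\mathcal C}(S/W_C)_P$.

A component belonging to a different $\sigma$ has no socle at $P$, because the variables in any of its associated primes are exactly its nilpotent variables. For a component with the same $\sigma$, equation (2) shows that the $\varepsilon_D$ map into distinct summands, and that $\varepsilon_D$ has nonzero image exactly when $D\le_\mathfrak p C$. This proves (b)$\Leftrightarrow$(c).

(3) If $L_C=B$, both conditions fail. Otherwise $B/L_C$ has no embedded primes, so the displayed inequality holds exactly when it holds after localizing at some minimal prime $\mathfrak p$ of $L_C$. By the property of $s_C$, this means that column $C$ of $M_\mathfrak p$ is zero.

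Suppose this column is zero. If $C\le_\mathfrak p C'$ with $C'\ne C$, then $C\le_\mathfrak p C+e_i$ for some $i$, which is impossible. So (c) forces $C\in\mathcal C$.

If there is no such $\mathfrak p$, replace $C$ in any valid $\mathcal C$ by the bounded classes $C+e_i$ with $L_{C+e_i}\ne B$. Transitivity of $\le_\mathfrak p$ preserves (c). ∎

**Example (no uniqueness theorem for mesoprimes).** In $\mathbb C[z,x_1,x_2,y,a,a',b,b']$, let
$$\begin{aligned}I={}&\langle z^6-1\rangle+\langle a,a',b,b'\rangle^2+(z^2-1)\langle a,a'\rangle+(z^3-1)\langle b,b'\rangle\\&+x_1\langle a-a',b-b'\rangle+x_2\langle a-za',b-zb'\rangle+y\langle a-b,a'-b'\rangle .\end{aligned}$$
Take $\sigma=\{z\}$ and $T=\mathbb C[x_1,x_2,y]$. The quotient is a product, over the sixth roots of unity $z=\zeta$, of rings $T\oplus N_\zeta$. Here $N_\zeta$ is the $T$-module generated by $a,a',b,b'$.

- If $\zeta$ has order 6, then $N_\zeta=0$.
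- If $\zeta$ has order 2 or 3, then $N_\zeta\cong\mathbb C[x_1]\oplus\mathbb C[x_2]$.
- For $\zeta=1$, sums and differences of the generators give $N_1\cong T\oplus\mathbb C[y]\oplus\mathbb C[x_1,x_2]\oplus\mathbb C$. The last summand is spanned by $a-a'-b+b'$.

So for this $\sigma$ there is just one column dependence, at $\mathfrak p=\langle z-1\rangle$, and it involves $a,a',b,b'$. By Theorem B, every mesoprimary decomposition needs a $\sigma$-component, and either $W_{\{a\}}$ or $W_{\{b\}}$ can be the only one. For the other $\sigma$, use the corners.

These two components have different mesoprimes, since $L_{\{a\}}=\langle z^2-1\rangle$ and $L_{\{b\}}=\langle z^3-1\rangle$. Both $a$ and $b$ are essential witnesses. Thus the mesoprimes common to all decompositions do not suffice for a decomposition, in contrast to the result for congruences in [O1].

## 5. Arbitrary coefficients

Let $A$ be Noetherian. A *type* is a pair $(\mathfrak q,\sigma)$ with $\mathfrak q$ a prime of $A$. Given a type, put
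$$S'=A_\mathfrak q[x][x_i^{-1}:i\in\sigma],\qquad \mathfrak n=\mathfrak qS'+\mathfrak mS'.$$
Every term of $S'$ is a unit or lies in $\mathfrak n$. The ring $S'/\mathfrak n$ is a Laurent polynomial ring over a field. The *mesoprime of an ideal $I$ at a term $w$* is
$$\mu_I(w)=(IS':w)+\mathfrak n.$$

A proper binomial ideal $J$ is *weakly mesoprimary* of this type if:

- $J$ is the contraction of $JS'$, and $JS'$ contains a power of $\mathfrak n$;
- the ideals $\mu_J(w)$, for terms $w\notin JS'$, all have the same radical;
- $J$ has no embedded primes.

Its *cogenerators* are the terms $w\notin JS'$ with $\mathfrak nw\subseteq JS'$. A *weak mesoprimary decomposition* is a finite intersection $I=\bigcap J$ of such ideals, with $\mu_I(w)=\mu_J(w)$ at every cogenerator of every $J$.

The first condition makes $J$ cellular, so (b)$\Rightarrow$(c) in Theorem C is immediate.

Radicals cannot be avoided here. For $I=\langle z^2+1,2z+2\rangle\subset\mathbb Z[z]$, the quotient $\mathbb Z[i]/(1+i)^3$ has totally ordered ideals. So $I$ occurs in each of its own decompositions. Yet $\mu_I(1)=\langle2,z^2+1\rangle$ and $\mu_I(2)=\langle2,z+1\rangle$. When $A_\mathfrak q$ is a field, the components constructed below do have all $\mu_J(w)$ equal.

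### Two lemmas

In this subsection, assume that $\mathfrak qA_\mathfrak q$ is principal for every maximal ideal $\mathfrak q$. By Krull's intersection theorem, every nonzero element of $A_\mathfrak q$ is then a unit times a power of a generator $\pi$. So the ideals of $A_\mathfrak q$ are totally ordered, and localizations at nonmaximal primes are fields.

In a free module with a given basis, a term is a multiple of a basis element.

**Lemma 6.** Let $\varphi:F'\to F$ be a map of free $A$-modules sending basis elements to terms. If $N\subseteq F$ is spanned by binomials, so is $\varphi^{-1}(N)$.

*Proof.* In $F'\oplus F$, the module $\varphi^{-1}(N)$ is the intersection of $F'$ with the span of $N$ and the binomials $b-\varphi(b)$, for $b$ in the basis of $F'$. So we may assume that $F'$ is spanned by part of the basis of $F$.

The assertion is now that $N\cap F'$ is the sum of the modules $N\cap(Ab+Ab')$, over basis elements $b,b'$ of $F'$. This can be checked locally, so assume that the ideals of $A$ are totally ordered.

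A given element of $N\cap F'$ lies in the span of finitely many binomials $f_1,\dots,f_k\in N$. We eliminate the basis elements outside $F'$ that occur in them, one at a time. Let $b$ be one of these. Renumber so that its coefficient $c\neq0$ in $f_1$ divides its coefficient in every $f_j$.

Subtracting multiples of $f_1$ from the other $f_j$ that involve $b$ gives binomials free of $b$. The elements of the span that are free of $b$ are then spanned by the new $f_2,\dots,f_k$ and the term $c'f_1$, where $c'$ generates $\operatorname{ann}(c)$. ∎

In particular, binomial ideals remain binomial under elimination of variables and under taking the colon by a term. The contraction of a binomial ideal from a localization of $S$ at terms is also binomial, being a directed union of such colons.

**Lemma 7.** Let $H\subseteq S'$ be binomial, let $M$ be generated by terms, and let $w\notin H+M$ be a term. Then $\mu_{H+M}(w)=\mu_H(w)$, and the image of this ideal in $S'/\mathfrak n$ is binomial.

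*Proof.* Write $M=\langle w_1,\dots,w_k\rangle$. Apply Lemma 6 over $A_\mathfrak q$ to the map
$$(f_0,\dots,f_k)\longmapsto f_0w+\sum_{j\ge1} f_jw_j.$$
The preimage of $H$ is spanned by binomials, and their zeroth coordinates span $(H+M):w$.

If a binomial lies entirely in coordinate zero, it belongs to $H:w$. Otherwise its zeroth coordinate is a term in the proper ideal $(H+M):w$, so it lies in $\mathfrak n$. This proves the equality. Finally, $H:w$ is binomial by Lemma 6. ∎

### Proof of Theorem C, (a)$\Rightarrow$(b)

Fix a type. Put $I'=IS'$, and let $Z\subseteq S'/I'$ be the submodule killed by $\mathfrak n$. We construct finitely many proper binomial ideals $J'\supseteq I'$, each containing a power of $\mathfrak n$, such that:

- (α) each nonzero element of $Z$ is nonzero modulo some $J'$;
- (β) for each $J'$, the ideals $\mu_{J'}(w)$ with $w\notin J'$ have the same radical;
- (γ) $\mu_I(w)=\mu_{J'}(w)$ at the cogenerators of each $J'$.

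**Case 1: $A_\mathfrak q$ is a field.** Take the proper ideals $W_CS'$ for the corners $C$, working over this field. Lemma 4 gives (α).

By (F2), multiplication by $\mathfrak m$ sends the summand of a bounded class into other summands. Hence Lemma 1 and (2) show that all the mesoprimes in (β) and (γ) equal $L_CS'+\mathfrak n$.

**Case 2: $A_\mathfrak q$ is not a field.** Its maximal ideal is $\langle\pi\rangle$ and contains a prime number $p$. By the Artin–Rees lemma, $Z\cap\mathfrak n^N(S'/I')=0$ for some $N$. Only finitely many ideals generated by terms contain $\mathfrak n^N$, since every nonzero term is a unit times $\pi^jx^a$ with $a\in\mathbb N^\tau$.

Given $0\ne f\in Z$, choose such an ideal $M$ maximal subject to $f\ne0$ in $T=S'/(I'+M)$. By maximality, $f\in vT$ for every term $v$ that is nonzero in $T$. We build one ideal $J'$ for each $M$ that arises.

Choose a term $w$ that is nonzero in $T$ and killed by $\mathfrak n$. By Lemma 7, its annihilator in $S'$ is $\mathfrak a=\mu_I(w)$. We claim that
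$$w\in vT\quad\text{for every term $v$ that is nonzero in }T. \tag{4}$$
Otherwise Lemma 7 shows that $w$ still has annihilator $\mathfrak a$ in $T/vT$. Then $wT\cap vT=0$, although this intersection contains $f$.

By Lemma 7 we can write $\mathfrak a=\mathfrak n+\langle x^{\gamma_j}-c_j\rangle$, with $\gamma_j\in\mathbb Z^\sigma$ and $c_j\in A_\mathfrak q^\times$. Since $p\in\mathfrak a$, the binomial theorem and induction on $e$ give
$$x^{p^e\gamma_j}-c_j^{p^e}\in\mathfrak a^{e+1}. \tag{5}$$
By Artin–Rees, $wT\cap\mathfrak a^{e+1}T=0$ for large $e$. Fix such an $e$, and set
$$J'=I'+M+\langle x^{p^e\gamma_j}-c_j^{p^e}\rangle.$$
Then $wT$ embeds in $S'/J'$. Every $f$ that gave rise to $M$ lies in $wT$, so (α) holds. Also $J':w=\mathfrak a$.

Since $S'/\mathfrak n$ has characteristic $p$, we have $\sqrt{J'}=\sqrt{\mathfrak a}$. For any term $v\notin J'$, equation (4) gives
$$J'\subseteq J':v\subseteq J':w=\mathfrak a.$$
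This proves (β).

By (4), a term that is nonzero in $T$ remains nonzero modulo $J'$. Since $\mathfrak n$ is generated by terms, a cogenerator $v$ of $J'$ is therefore already killed by $\mathfrak n$ in $T$. So (4) also holds with $v$ and $w$ exchanged, and $vT=wT$. Hence $\mu_I(v)=\mathfrak a=\mu_{J'}(v)$, which is (γ).

**Conclusion.** In either case, filter $S'/J'$ by ideals generated by terms, adding one term at a time so that $\mathfrak n$ kills each factor. By Lemma 7, each nonzero factor is $S'/\mu_{J'}(v)$ for a term $v\notin J'$. These factors have no embedded primes by [ES, Theorem 2.1], and they have the same minimal primes by (β). So $J'$ has no embedded primes.

Its contraction $J\subseteq S$ is binomial by Lemma 6, and hence is weakly mesoprimary.

Take these ideals $J$ for the finitely many types $(P\cap A,\{i:x_i\notin P\})$ with $P\in\operatorname{Ass}(S/I)$. If $(\bigcap J)/I$ were nonzero, it would contain an element with prime annihilator $P$. For the type of $P$, this element has nonzero image in $Z$, contradicting (α). Thus $I=\bigcap J$, and (γ) gives the condition at cogenerators. ∎

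### Proof of Theorem C, (c)$\Rightarrow$(a)

Property (c) passes to quotients of $A$: decompose the preimage of a binomial ideal, which is again binomial. If (a) fails at $\mathfrak q$, we may therefore pass to a quotient of $A/\mathfrak q^2$ of one of the following two kinds.

**First kind: $A$ is local, $\mathfrak q^2=0$, and $\mathfrak q$ has a basis $s,t$ over $A/\mathfrak q$.** Put
$$H=A[X,Y]/\langle sY,\ tX,\ sX-tY,\ X^2,\ XY,\ Y^2\rangle.$$
In $H$ we have $sX\neq0$, and multiplication pairs $s,t$ perfectly with $X,Y$. So the Artinian local ring $H$ has a one-dimensional socle, spanned by $sX$.

Let $I\subset S=A[X,Y,z,x,y,v]$ be generated by the relations of $H$ and the binomials
$$zx-s,\qquad zy-t,\qquad zv-(s+t).$$
Then $(S/I)[z^{-1}]=H[z^{\pm1}]$. This ring embeds in its localization $H'$ at its unique minimal prime. By flat base change, $H'$ is Artinian with a one-dimensional socle, so its zero ideal is irreducible.

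Suppose $I$ is a finite intersection of cellular binomial ideals. Localizing to $H'$ shows that one of them, $J$, lies in $I:z^\infty$. Then $z$ is not nilpotent modulo $J$, so it is a nonzerodivisor. Hence $J=I:z^\infty$.

This ideal contains $x+y-v$. Since it is binomial and $A$ is local, it contains a binomial in which $x$ has a unit coefficient. We may write this binomial as $x-cm$, where $m\ne x$ is a monomial. Thus $cm$ maps to $sz^{-1}$ in $H[z^{\pm1}]$.

The grading by degree in $X,Y$ shows that $m$ involves neither $X$ nor $Y$. Products of two of $x,y,v$ map to zero. Comparing powers of $z$ leaves $m=y$ or $m=v$. Then $s\in At$ or $s\in A(s+t)$, a contradiction.

**Second kind: $A$ is local, $\mathfrak q=\langle\pi\rangle\ne0$, $\pi^2=0$, and $k=A/\mathfrak q$ has characteristic zero.** In $S=A[x,y,z]$, let
$$I=\langle xz-x,\ yz-(1+\pi)y,\ \pi x-\pi y,\ x^2,\ xy,\ y^2\rangle.$$
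The part of $S/I$ of degree one in $x,y$ is $(Ax\oplus Ay)/A(\pi x-\pi y)$. So $\pi x\notin I$.

By (c), some binomial ideal $J\supseteq I$ without embedded primes omits $\pi x$. The ideal $J:\pi x$ is the maximal ideal $\langle\pi,x,y,z-1\rangle$. It is associated to $J$, hence minimal over $J$.

The ideal $J_0=J\cap A[z]$ is binomial by Lemma 6. Since $x$ and $y$ are nilpotent modulo $J$, the prime $\langle\pi,z-1\rangle$ is minimal over $J_0$. So some binomial $h\in J_0$ reduces in $k[z]$ to $c(z^i-z^j)$, with $c\ne0$ and $i\ne j$.

Then $h(1)\in\langle\pi\rangle$, and $h'(1)$ is a unit because $k$ has characteristic zero. Modulo $I$,
$$h(z)(y-x)=h(1)(y-x)+h'(1)\pi y=h'(1)\pi x.$$
Hence $\pi x\in J$, a contradiction. This completes the proof of Theorem C. ∎

### Proof of Corollary D

A ring of integers $\mathcal O$ is free over $\mathbb Z$, so extension to $\mathcal O$ commutes with finite intersections and with contraction from $S'$. By Lemma 6 for $\mathcal O$, it suffices to decompose each ideal $J'$ constructed above in $S'\otimes\mathcal O$, for all sufficiently large number fields.

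The ring $T=(S'/J')\otimes\mathcal O$ is finite and free over $S'/J'$, so it has no embedded primes. By [ES, Corollary 2.2], over an algebraically closed field the minimal primes of a Laurent binomial ideal correspond to distinct characters of one saturated lattice. The ideal is radical in characteristic zero.

Take the number field large enough that these characters are defined over the residue fields at all primes $\mathfrak Q$ above $\mathfrak q$. For $\mathfrak q\ne0$, adjoining roots of unity achieves this. The minimal primes of $T$ are then pairwise comaximal and have the form
$$P=\mathfrak Q+\mathfrak m+\langle x^{\gamma_j}-c_j\rangle.$$
So $T$ is a product of rings, each with a single associated prime.

If $\mathfrak q=0$, then $J'$ contains the radical ideal $L_C$. The factor for $P$ is defined by $J'+\langle x^{\gamma_j}-c_j\rangle$.

If $\mathfrak q=\langle p\rangle$, use
$$J'+\mathfrak Q^e+\langle x^{p^e\gamma_j}-c_j^{p^e}\rangle.$$
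This ideal has radical $P$ and lies in $J'+P^e$, as in (5). So it defines the factor for $P$ when $e$ is large. In both cases the primary components are binomial. ∎

## References

- [D] T. W. Dubé, *The structure of polynomial ideals and Gröbner bases*, SIAM J. Comput. 19 (1990).
- [DMM] A. Dickenstein, L. F. Matusevich, E. Miller, *Combinatorics of binomial primary decomposition*, Math. Z. 264 (2010); arXiv:0803.3846.
- [ES] D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.
- [IY] Y. Ishihara, K. Yokoyama, *Comprehensive systems for primary decompositions of parametric ideals*, arXiv:2408.15917.
- [KM] T. Kahle, E. Miller, *Decompositions of commutative monoid congruences and binomial ideals*, Algebra Number Theory 8 (2014), 1297–1364.
- [KMO] T. Kahle, E. Miller, C. O'Neill, *Irreducible decomposition of binomial ideals*, Compos. Math. 152 (2016); arXiv:1503.02607.
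- [L] D. Lazard, *Gröbner bases, Gaussian elimination and resolution of systems of algebraic equations*, EUROCAL 1983.
- [MM] E. W. Mayr, A. R. Meyer, *The complexity of the word problems for commutative semigroups and polynomial ideals*, Adv. Math. 46 (1982), 305–329.
- [MO] L. F. Matusevich, C. O'Neill, *Some algebraic aspects of mesoprimary decomposition*, arXiv:1706.07496.
- [MOj] L. F. Matusevich, I. Ojeda, *Binomial ideals and congruences on $\mathbb N^n$*, arXiv:2003.03861.
- [O1] C. O'Neill, *On mesoprimary decomposition of monoid congruences*, arXiv:1708.03441.
- [O2] C. O'Neill, *Mesoprimary decomposition of binomial submodules*, arXiv:1511.00161.
- [O3] C. O'Neill, *Monoid congruences, binomial ideals, and their decompositions*, PhD thesis, Duke University, 2014.
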